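\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fac}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{con}[thm]{Construction}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\qd}{\dot{\mathbb{Q}}}
\newcommand{\prf}{\mathbb{PR}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\oo}{\omega^\omega}
\newcommand{\on}{\mathord{\upharpoonright}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pre}{\mathfrak{pr}}
\newcommand{\m}{\mathcal{M}}
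\newcommand{\n}{\mathcal{N}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\title{A short proof of Cicho\'n's maximum with evasion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamazoe's theorem that the evasion number $\ee$ and its dual can take values of their own in Cicho\'n's maximum. The proof uses one family of ultrafilters and one elementary submodel.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Cicho\'n's diagram records the provable inequalities between $\bb$, $\dd$ and the invariants $\add$, $\cov$, $\non$, $\cof$ of the null ideal $\n$ and the meager ideal $\m$; see \cite{BJ}. Two entries, $\add(\m)$ and $\cof(\m)$, are determined by the others. Goldstern, Kellner and Shelah \cite{GKS} showed from large cardinals that the other eight entries, $\aleph_1$ and $\cc$ can have ten different values. This is known as \emph{Cicho\'n's maximum}. With Mej\'{\i}a they later removed the large cardinals \cite{GKMS}. Yamazoe \cite{Yam} enlarged the constellation by the evasion number of Blass \cite{Bla} and its dual.

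\begin{dfn}
A \emph{predictor} is a pair $(A,\pi)$ with $A\subseteq\omega$ infinite and $\pi\colon\omega^{<\omega}\to\omega$. It \emph{predicts} $f\in\oo$ if $f(n)=\pi(f\on n)$ for almost all $n\in A$.
\begin{itemize}
\item $\ee$ is the least size of a set of functions that no single predictor predicts. $\pre$ is the least number of predictors needed to predict all functions.
\item $\ee^*$ and $\pre^*$ are defined in the same way from \emph{bounding-prediction}, which asks that $f(n)\leq\pi(f\on n)$ for almost all $n\in A$.
\item For $g\in(\omega\setminus2)^\omega$, $\ee_g$ and $\pre_g$ are the versions of $\ee$ and $\pre$ for functions in $\prod g=\prod_n g(n)$. Put $\ee_{ubd}=\min_g\ee_g$ and $\pre_{ubd}=\sup_g\pre_g$.
\end{itemize}
\end{dfn}

\subsection{Main result}

\begin{thmA}
Let $\theta_1\leq\dots\leq\theta_{10}$ be uncountable regular cardinals, and let $\theta_\cc\geq\theta_{10}$ satisfy $\theta_\cc^{\aleph_0}=\theta_\cc$. Then some ccc poset forces $\cc=\theta_\cc$ and, for all $g\in(\omega\setminus2)^\omega$ of the extension,
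\begin{align*}
\add(\n)&=\theta_1, & \cof(\n)&=\theta_{10},\\
\cov(\n)&=\theta_2, & \non(\n)&=\theta_9,\\
\bb&=\theta_3, & \dd&=\theta_8,\\
\ee=\ee^*&=\theta_4, & \pre=\pre^*&=\theta_7,\\
\ee_g=\ee_{ubd}=\non(\m)&=\theta_5, & \pre_g=\pre_{ubd}=\cov(\m)&=\theta_6.
\end{align*}
\end{thmA}

This contains both separation results of \cite{Yam}, Theorems A and C there. They are stated under GCH, which we do not assume. That GCH is inessential in such results was observed by Glazer; see \cite[Section 7]{BCM} and \cite{Yam2}.

As in \cite{GKMS,Yam}, we first separate the left side by a finite support iteration and then intersect it with an elementary submodel. Three changes shorten the argument.
\begin{enumerate}
\item The proof in \cite{Yam} carries two families of ultrafilters through the iteration, one for $\bb$ and one for $\ee^*$. We need only one. At every stage except those for the largest iterands, our guardrails prescribe an entire sequence of conditions. The unbounded prediction forcing then has to supply a limit for just one sequence per ultrafilter. This also avoids a step of \cite{Yam} that does not work as written (Remark \ref{rem_gap}).
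\item An iterand is built from a set of names that we close under limits. So there are no intermediate models, no traces of ultrafilters on them, and no amalgamation of ultrafilters. Ordinary $\Delta$-systems replace uniform ones.
\item The submodel is a single hull with ten prescribed cofinalities, closed only under countable sequences. The cardinal arithmetic for the two sides is therefore compatible, and the second construction of the iteration in \cite[Section 4.2]{Yam}, which recovers GCH, is not needed.
\end{enumerate}

Much is inherited. Ultrafilter limits and guardrails come from \cite{GMS,GKS} and go back to Miller's compactness argument \cite{Mil}. The ``stem sequences'' of \cite{GMS} are the closest precursor of our guardrails. The prediction forcing is Brendle's \cite{Bre95}, and its limits are essentially due to Brendle and Shelah \cite{BS}. The downward induction in Main Lemma \ref{lem_main} is Yamazoe's. Intersecting with a submodel is the idea of \cite{GKMS}, and Lemma \ref{lem_cover} is the familiar decomposition of $\kappa^{+n}$ by successive enumerations. Apart from textbook material, we quote only Facts \ref{fac_small}, \ref{fac_good} and \ref{fac_EK}, none of which concerns evasion.

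\subsection{Structure of the paper}
Section \ref{sec_rs} fixes notation and states the classical preservation results. Section \ref{sec_uf} builds the iteration and shows that it keeps $\bb$ and $\ee^*$ small. Section \ref{sec_sep} proves Theorem A, and Section \ref{sec_q} asks a question about the method.

\section{Relational systems and preservation}\label{sec_rs}

A \emph{relational system} $\R$ consists of a set of \emph{challenges}, a set of \emph{responses} and a relation $x\sqsubset y$, read ``$y$ meets $x$''. The cardinal $\bb(\R)$ is the least size of a set of challenges that no single response meets, and $\dd(\R)$ is the least number of responses needed to meet all challenges.

\begin{exa}
We use the following Borel systems. For the first four see \cite{BJ} and \cite[Section 3]{GMS}.
\begin{itemize}
\item $\mathbf{Lc}^*$. A challenge is $x\in\oo$. A response is $\varphi\colon\omega\to[\omega]^{<\omega}$ such that, for some $k\geq1$, $|\varphi(n)|\leq n^k$ for all $n$. It meets $x$ if $x(n)\in\varphi(n)$ for almost all $n$. The invariants $\bb(\R),\dd(\R)$ are $\add(\n),\cof(\n)$.
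\item $\mathbf{Cn}$. A challenge is a sequence of clopen sets $O_n\subseteq2^\omega$ of measure at most $2^{-n}$. A response $z\in2^\omega$ meets it if $z\notin O_n$ for almost all $n$. The invariants are $\cov(\n),\non(\n)$.
\item $\mathbf{D}=\langle\oo,\oo,\leq^*\rangle$, with invariants $\bb,\dd$.
\item $\mathbf{Ed}$. Here $y\in\oo$ meets $x\in\oo$ if $x(n)\neq y(n)$ for almost all $n$. The invariants are $\non(\m),\cov(\m)$.
\item $\mathbf{PR}$, $\mathbf{BPR}$ and $\mathbf{PR}_g$ are the systems of prediction, bounding-prediction and prediction on $\prod g$.
\end{itemize}
\end{exa}

Prediction implies bounding-prediction, and a predictor predicts only a meager subset of $\prod g$. Hence
\begin{equation}\label{eq_zfc}
\ee\leq\ee^*,\qquad \pre^*\leq\pre,\qquad \ee_g\leq\non(\m),\qquad \cov(\m)\leq\pre_g.
\end{equation}

Names for reals are always nice names. A name for a challenge or a response is forced to be one by the trivial condition.

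\begin{dfn}
Let $\p$ be ccc and let $\nu<\lambda$ be infinite cardinals.
\begin{itemize}
\item $\p$ satisfies $\Out(\R,\nu)$ if for every set of at most $\nu$ names for challenges there is a name for a response that is forced to meet all of them.
\item $\p$ satisfies $\In(\R,\nu,\lambda)$ if there are names $\dot x_\beta$ ($\beta<\lambda$) for challenges such that, for every name $\dot y$ for a response, there are at most $\nu$ indices $\beta$ for which some condition forces $\dot x_\beta\sqsubset\dot y$.
\end{itemize}
\end{dfn}

These are the ``outside'' and ``inside'' directions of \cite{Yam}. In the Tukey notation of \cite{CM}, $\In(\R,\nu,\lambda)$ says that $\p$ forces $\mathbf C_{[\lambda]^{\leq\nu}}\preceq_T\R$.

\begin{fac}[\cite{JS,Bre91}]\label{fac_small}
Let $\nu$ be infinite and let $E$ be a set of at most $\nu$ challenges of $\mathbf{Lc}^*$, of $\mathbf{Cn}$, or of $\mathbf D$. Some nontrivial ccc poset of size at most $\nu$ adds a response meeting all of $E$. For $\mathbf{Cn}$ it can be a subalgebra of random forcing, and for $\mathbf D$ it can be $\sigma$-centered.
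\end{fac}

One takes the localization, random or Hechler forcing of a small transitive model containing $E$. The next fact is the classical goodness theory of \cite{JS,Bre91,Kam}; for this form see \cite[Section 2]{CM}.

\begin{fac}\label{fac_good}
Let $\nu<\lambda$ be infinite cardinals and let $\p$ be a finite support iteration of nontrivial ccc posets of length $\lambda$. Then $\p$ satisfies
\begin{enumerate}
\item $\In(\mathbf{Ed},\nu,\lambda)$ if each iterand has size at most $\nu$;
\item $\In(\mathbf{Cn},\nu,\lambda)$ if each iterand has size at most $\nu$ or is $\sigma$-centered;
\item $\In(\mathbf{Lc}^*,\nu,\lambda)$ if each iterand has size at most $\nu$, is $\sigma$-centered, or is a subalgebra of random forcing.
\end{enumerate}
\end{fac}

\section{Ultrafilter limits}\label{sec_uf}

\subsection{The prediction forcing}

\begin{dfn}
For $X\subseteq\oo$, the poset $\prf(X)$ consists of the triples $(d,\pi,F)$ where $d\in2^{<\omega}$, $\pi$ is a finite partial function from $\omega^{<\omega}$ to $\omega$, and $F\subseteq X$ is finite. We let $(d',\pi',F')\leq(d,\pi,F)$ if $d'\supseteq d$, $\pi'\supseteq\pi$, $F'\supseteq F$, and
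\[
\pi'(f\on n)=f(n)\quad\text{whenever } f\in F,\ n\geq|d| \text{ and } d'(n)=1.
\]
The pair $(d,\pi)$ is the \emph{stem} of the condition.
\end{dfn}

Finitely many conditions with the same stem have a common extension with that stem, so $\prf(X)$ is $\sigma$-centered. Any member of $X$ can be added to $F$. We can also extend $d$ by zeros and then a $1$ at any sufficiently large place $n$, because the sequences $f\on n$ ($f\in F$) are then distinct and outside $\dom\pi$. So $\prf(X)$ adds a predictor that predicts every member of $X$.

Let $U$ be an ultrafilter on $\omega$. ``For most $m$'' means for a set of $m$ in $U$. A sequence $\bar f=\langle f_m:m<\omega\rangle$ in $\oo$ \emph{converges at $n$} if $f_m(n)$ has one and the same value for most $m$. Let $(\lim_U\bar f)(n)$ be that value, or $0$ if there is none.

\begin{lem}\label{lem_pr}
Let $q_m=(d,\pi,\{f^l_m:l<k\})\in\prf(X)$ for $m<\omega$. Suppose that $f^l=\lim_U\langle f^l_m:m<\omega\rangle$ belongs to $X$ for each $l<k$, and put $F=\{f^l:l<k\}$.
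\begin{enumerate}
\item There is $q_\infty\in\prf(X)$ such that each $r\leq q_\infty$ is compatible with $q_m$ for most $m$.
\item If $X\subseteq\prod g$ for some $g\in\oo$, we can take $q_\infty=(d,\pi,F)$. Moreover, for each $r\leq q_\infty$ and most $m$, there is then a common extension of $r$ and $q_m$ with the same stem as $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) Each $\langle f^l_m\rangle_m$ converges everywhere. If $r=(d',\pi',F')\leq(d,\pi,F)$, then for most $m$ we have $f^l_m\on|d'|=f^l\on|d'|$ for all $l$. For these $m$, the condition $(d',\pi',F'\cup\{f^l_m:l<k\})$ extends $r$ and $q_m$.

(1) Call $n$ \emph{critical} if either
\begin{itemize}
\item for some $l$, $n$ is the first place at which $\langle f^l_m\rangle_m$ does not converge, or
\item for some $l,l'$, $n$ is for most $m$ the first place at which $f^l_m$ and $f^{l'}_m$ differ.
\end{itemize}
There are finitely many critical numbers. Obtain $q_\infty$ from $(d,\pi,F)$ by appending zeros to $d$ until its length exceeds all of them.

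Let $r=(d',\pi',F')\leq q_\infty$, and consider $n\geq|d|$ with $d'(n)=1$. This $n$ is not critical. Fix $l$. If $\langle f^l_m\rangle_m$ converges at all places $\leq n$, then $\pi'(f^l_m\on n)=f^l_m(n)$ for most $m$, since $\pi'(f^l\on n)=f^l(n)$. Otherwise it fails to converge at some place below $n$, so $f^l_m\on n$ lies outside the finite set $\dom\pi'$ for most $m$. Also, for all $l,l'$ and most $m$, $f^l_m\on n=f^{l'}_m\on n$ implies $f^l_m(n)=f^{l'}_m(n)$. Hence for most $m$,
\[
\pi''=\pi'\cup\{(f^l_m\on n,f^l_m(n)):l<k,\ n\geq|d|,\ d'(n)=1\}
\]
is a function, and $(d',\pi'',F'\cup\{f^l_m:l<k\})$ extends $r$ and $q_m$.
\end{proof}

\begin{rem}\label{rem_gap}
Part (2) handles finitely many sequences at once, since the common extensions share a stem. Part (1) concerns a single sequence. Lemma 3.33 of the arXiv version of \cite{Yam} asserts the simultaneous version, called $(\star)_n$ there, for $X=\oo$ as well. The limit defined there does not satisfy $(\star)_2$. For $j<2$ let $q^j_m=(\emptyset,\emptyset,\{\langle m,j,j,\dots\rangle\})$. Both sequences are assigned the limit $(\langle0\rangle,\emptyset,\emptyset)$, which is extended by $r=(\langle0,1\rangle,\emptyset,\emptyset)$. A common extension of $r$, $q^0_m$ and $q^1_m$ would have to predict both $0$ and $1$ after $\langle m\rangle$. The construction below uses only part (1) for unbounded $X$.
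\end{rem}

\subsection{The iteration}

\begin{ass}\label{ass}
$\kappa_0$ is an infinite cardinal with $\kappa_0^{\aleph_0}=\kappa_0$. Put
\[
\kappa_j=\kappa_0^{+j}\ \ (j\leq10),\qquad \nu_i=\kappa_{2i-2}\ \ (1\leq i\leq5),\qquad \lambda=\kappa_{10}.
\]
We assume $2^{\nu_4}\geq\lambda$.
\end{ass}

The assumption stays in force until Subsection \ref{sub_end}. By Hausdorff's formula, $\kappa_j^{\aleph_0}=\kappa_j$ for all $j$.

\begin{fac}[\cite{EK}]\label{fac_EK}
If $\nu^{\aleph_0}=\nu$ is infinite and $|I|\leq2^\nu$, then there is a set of at most $\nu$ functions $I\to\nu$ such that every countable partial function $I\to\nu$ extends to one of them.
\end{fac}

Fix such a set $H$ of functions $h\colon\lambda\times\omega\to\nu_4$, with $|H|\leq\nu_4$. Its members are the \emph{guardrails}. Give each $\xi<\lambda$ a \emph{type} $\tp(\xi)\in\{0,\dots,5\}$, so that each type occurs $\lambda$ times.

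\begin{con}\label{con}
We define a finite support iteration $\langle\p_\xi,\qd_\xi:\xi<\lambda\rangle$ with limit $\p=\p_\lambda$. Along with it we choose $\p_\xi$-names $\dot U^h_\xi$ ($h\in H$, $\xi\leq\lambda$) for nonprincipal ultrafilters on $\omega$; they are specified in Lemma \ref{lem_uf} and depend only on the construction below $\xi$. Each $\qd_\xi$ comes with a set $B_\xi$ of \emph{basic names}, which is forced to list its conditions.

\emph{Type $0$.} $\qd_\xi$ is Cohen forcing, $B_\xi=\omega^{<\omega}$, and $\dot c_\xi\in\oo$ is the Cohen real.

\emph{Types $i=1,2,3$.} The bookkeeping provides a set $E_\xi$ of at most $\nu_i$ many $\p_\xi$-names for challenges of $\mathbf{Lc}^*$, $\mathbf{Cn}$, $\mathbf D$ respectively. Let $\qd_\xi$ be the poset of Fact \ref{fac_small}, and choose $B_\xi$ of size at most $\nu_i$.

\emph{Types $i=4,5$.} The bookkeeping provides a set $E_\xi$ of at most $\nu_i$ many $\p_\xi$-names for members of $\oo$. For type $5$ it also provides a name $\dot g_\xi$ for a member of $(\omega\setminus2)^\omega$, and $E_\xi$ consists of names for members of $\prod\dot g_\xi$. Let $X_\xi$ be the closure of $E_\xi$ under the operations
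\[
\langle\dot f_m:m<\omega\rangle\longmapsto\text{a fixed name for }\textstyle\lim_{\dot U^h_\xi}\langle\dot f_m:m<\omega\rangle\qquad(h\in H).
\]
Since $|H|\leq\nu_i=\nu_i^{\aleph_0}$, we have $|X_\xi|\leq\nu_i$. For type $5$, all members of $X_\xi$ are still forced to be in $\prod\dot g_\xi$. Let $\qd_\xi$ be $\prf$ of the set of values of the names in $X_\xi$. The basic names are the triples $(d,\pi,\langle\dot f^l:l<k\rangle)$ with $(d,\pi)$ a stem and $\dot f^l\in X_\xi$, read as names for conditions. The \emph{shape} of such a triple is $(d,\pi,k)$. There are countably many shapes.
\end{con}

A condition is \emph{basic} if all its values are basic names. By induction, the basic conditions are dense in each $\p_\xi$. There are at most $\lambda$ of them, and we form nice names from them only, so there are at most $\lambda$ names for reals. As $\lambda$ is a finite successor of $\nu_i$, the family $[\lambda]^{\leq\nu_i}$ has a cofinal subfamily of size $\lambda$. So the usual bookkeeping achieves the following. For $1\leq i\leq5$, every set of at most $\nu_i$ many $\p$-names for challenges of the relevant system is included in some $E_\xi$ of type $i$. For $i=5$ this holds for every name $\dot g$, with $\dot g_\xi=\dot g$.

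For each $\xi$ fix a \emph{labelling} $\ell_\xi\colon B_\xi\to\nu_4$ as follows.
\begin{itemize}
\item If $\tp(\xi)\leq4$, then $\ell_\xi$ is injective.
\item If $\tp(\xi)=5$, then two basic names have the same label exactly when they have the same stem.
\end{itemize}
In both cases, finitely many basic names with the same label have a common extension. A sequence $\langle p_m:m<\omega\rangle$ of basic conditions \emph{follows} $h$ if $\ell_\xi(p_m(\xi))=h(\xi,m)$ whenever $\xi\in\dom p_m$. This is a countable demand on $h$, so \emph{every sequence of basic conditions follows some guardrail}.

For $\tp(\xi)\geq4$, let $S^h_\xi$ be the set of all sequences $\bar q\in B_\xi^{\,\omega}$ of constant shape with $\ell_\xi(q_m)=h(\xi,m)$ for all $m$. For $\tp(\xi)\leq3$ let $S^h_\xi=\emptyset$. Note that $|S^h_\xi|\leq1$ when $\tp(\xi)=4$. By the closure of $X_\xi$, Lemma \ref{lem_pr} applies to each $\bar q\in S^h_\xi$ and $\dot U^h_\xi$. Let $\lim^h\bar q$ be a name for the resulting $q_\infty\in\qd_\xi$, using part (1) for type $4$ and part (2) for type $5$. For type $5$ we take $\lim^h\bar q$ to be a basic name of the same shape as the $q_m$.

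Write $\dot G$ for the generic filter and $\dot G(\xi)$ for the filter it induces on $\qd_\xi$. Recall that $p\in G$ if and only if $p(\xi)\in G(\xi)$ for all $\xi\in\dom p$.

\begin{lem}\label{lem_uf}
The names $\dot U^h_\xi$ can be chosen by recursion on $\xi\leq\lambda$ so that $\p_\xi$ forces the following.
\begin{enumerate}
\item[(a)] $\dot U^h_\eta\subseteq\dot U^h_\xi$ for $\eta<\xi$.
\item[(b)] $\{m:r_m\in\dot G\}\in\dot U^h_\xi$ for every ground model sequence $\langle r_m\rangle_m$ of basic conditions of $\p_\xi$ that have pairwise disjoint domains and follow $h$.
\item[(c)] If $\xi=\eta+1$, $\bar q\in S^h_\eta$ and $\lim^h\bar q\in\dot G(\eta)$, then $\{m:q_m\in\dot G(\eta)\}\in\dot U^h_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $h$. Any nonprincipal ultrafilter will do for $\xi=0$. At later stages it suffices to check that the required sets have the finite intersection property.

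\emph{Successor $\xi=\eta+1$.} Work in the $\p_\eta$-extension. Let $Y\in U^h_\eta$, let $\bar q^j\in S^h_\eta$ for $j<n$, and let $r$ extend every $\lim^h\bar q^j$. There is $m\in Y$ such that $r$ and all the $q^j_m$ have a common extension. For type $4$ there is at most one sequence, so this is Lemma \ref{lem_pr}(1). For type $5$ it is Lemma \ref{lem_pr}(2). By density, the sets in (a) and (c) have the finite intersection property. Clause (b) then holds automatically: at most one $r_m$ has $\eta$ in its domain, so $\{m:r_m\in G\}$ differs by at most one point from $\{m:r_m\on\eta\in G\}\in U^h_\eta$.

\emph{Limit $\xi$.} Let $p\in\p_\xi$, let $\dot Y$ be a $\p_\eta$-name for a member of $\dot U^h_\eta$ for some $\eta<\xi$, and let $\langle r^j_m\rangle_m$ ($j<n$) be as in (b). We may increase $\eta$ so that $p\in\p_\eta$. By (b) at $\eta$, there are $m$ and $p'\leq p$ in $\p_\eta$ forcing that $m\in\dot Y$ and that $r^j_m\on\eta\in\dot G$ for all $j$. At each $\zeta\geq\eta$, those values $r^j_m(\zeta)$ that are defined have the same label $h(\zeta,m)$, so they have a common extension. Append these finitely many extensions to $p'$. The result forces that $m\in\dot Y$ and that $r^j_m\in\dot G$ for all $j$.
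\end{proof}

The ultrafilters are used only through the next lemma.

\begin{lem}\label{lem_limit}
Let $p_m$ ($m<\omega$) be basic conditions whose domains form a $\Delta$-system with root $\nabla$. Suppose that for each $\xi\in\nabla$, the sequence $\langle p_m(\xi)\rangle_m$ is constant, or $\tp(\xi)\geq4$ and it has constant shape. Then some $q\in\p$ with domain $\nabla$ forces that $p_m\in\dot G$ for infinitely many $m$.

Moreover, $q(\xi)=p_0(\xi)$ where the sequence is constant, and $q(\xi)$ is a basic name of the same shape as $p_0(\xi)$ where $\tp(\xi)=5$.
\end{lem}

\begin{proof}
Take a guardrail $h$ that the sequence follows. For $\xi\in\nabla$, let $q(\xi)=p_0(\xi)$ if $\langle p_m(\xi)\rangle_m$ is constant. Otherwise this sequence is in $S^h_\xi$, and we let $q(\xi)=\lim^h\langle p_m(\xi)\rangle_m$. By (a) and (c), $q$ forces $\{m:p_m(\xi)\in\dot G(\xi)\}\in\dot U^h_\lambda$ for each $\xi\in\nabla$. By (b), it also forces $\{m:p_m\on(\lambda\setminus\nabla)\in\dot G\}\in\dot U^h_\lambda$. The intersection of these finitely many sets is $\{m:p_m\in\dot G\}$.
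\end{proof}

We call such a $q$ a \emph{limit} of the $p_m$.

\subsection{Application to domination and bounding-prediction}

\begin{mainlem}\label{lem_main}
$\p$ satisfies $\In(\mathbf D,\nu_3,\lambda)$ and $\In(\mathbf{BPR},\nu_4,\lambda)$.
\end{mainlem}

\begin{proof}
We show that the Cohen reals $\dot c_\beta$ with $\tp(\beta)=0$ are witnesses. Let $i=3$ for $\mathbf D$ and $i=4$ for $\mathbf{BPR}$. Suppose that $\dot y$ is a name for a response, and that for $\nu_i^+$ many $\beta$ some condition $p_\beta$ forces $\dot c_\beta\sqsubset\dot y$. We may assume that $p_\beta$ is basic, that $\beta\in\dom p_\beta$, and that $p_\beta$ forces the inequality defining $\sqsubset$ to have no exceptions from $|p_\beta(\beta)|$ on.

We have $|B_\xi|\leq\nu_i$ whenever $\tp(\xi)\leq i$. So the $\Delta$-system lemma and the pigeonhole principle give distinct $\beta_m$ ($m<\omega$) such that the conditions $p_m=p_{\beta_m}$ satisfy:
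\begin{itemize}
\item their domains form a $\Delta$-system with a root $\nabla$ that contains no $\beta_m$;
\item $p_m(\beta_m)$ is a fixed $s\in\omega^{<\omega}$;
\item for $\xi\in\nabla$, $\langle p_m(\xi)\rangle_m$ is constant if $\tp(\xi)\leq i$, and has constant shape otherwise.
\end{itemize}
For $t\supseteq s$, let $p_m[t]\leq p_m$ be the result of replacing $p_m(\beta_m)$ by $t$. Lemma \ref{lem_limit} applies to every sequence of the form $\langle p_m[t_m]\rangle_m$.

\emph{The case $i=3$.} The condition $p_m[s^\frown m]$ forces $m\leq\dot y(|s|)$. A limit of these conditions forces this for infinitely many $m$, a contradiction.

\emph{The case $i=4$.} Write $\dot y=(\dot A,\dot\pi)$. Let $K$ be the set of basic conditions with domain $\nabla$ that agree with $p_0$ at the coordinates of type at most $4$, and have the same shape as $p_0$ at the coordinates of type $5$. By Lemma \ref{lem_limit}, every sequence in $K$ has a limit in $K$, and so does every sequence $\langle p_m[t]\rangle_m$. For $t\supseteq s$ and $l\geq|t|$, let $\Phi(t,l)$ be the statement
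\[
t(n)\leq\dot\pi(t\on n)\text{ for all }n\in\dot A\cap[|s|,|t|),\quad\text{and}\quad\dot A\cap[|t|,l)=\emptyset.
\]
We prove by induction on $l-|t|$ that some member of $K$ forces $\Phi(t,l)$.

If $l=|t|$, then every $p_m[t]$ forces $\Phi(t,l)$, and hence so does their limit. If $l>|t|$, choose $q_m\in K$ forcing $\Phi(t^\frown m,l)$. A limit $q\in K$ of the $q_m$ forces $\Phi(t^\frown m,l)$ for infinitely many $m$. Since $m\leq\dot\pi(t)$ cannot hold for infinitely many $m$, the condition $q$ forces $|t|\notin\dot A$. So it forces $\Phi(t,l)$.

Finally choose $q_m\in K$ forcing $\Phi(s,|s|+m)$. A limit of these conditions forces $\dot A\subseteq|s|$, although $\dot A$ is infinite.
\end{proof}

\section{Separation}\label{sec_sep}

\subsection{The left side}

From now on, $\p$ denotes the dense subposet of basic conditions. It is ccc and has size $\lambda$.

\begin{thm}\label{thm_left}
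For $1\leq i\leq5$, the poset $\p$ satisfies $\Out(\R,\nu_i)$ and $\In(\R',\nu_i,\lambda)$ for the following systems. Here $\dot g$ is any name for a member of $(\omega\setminus2)^\omega$.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
\R&\mathbf{Lc}^*&\mathbf{Cn}&\mathbf D&\mathbf{PR}&\mathbf{PR}_{\dot g}\\
\R'&\mathbf{Lc}^*&\mathbf{Cn}&\mathbf D&\mathbf{BPR}&\mathbf{Ed}
\end{array}
\]
\end{thm}

\begin{proof}
The bookkeeping gives $\Out$. Main Lemma \ref{lem_main} gives $\In$ for $i=3,4$. Iterands of type at most $i$ have size at most $\nu_i$, those of type $2$ are subalgebras of random forcing, and those of types $3,4,5$ are $\sigma$-centered. So Fact \ref{fac_good} gives $\In$ for $i=1,2,5$.
\end{proof}

\subsection{The right side}

Let the $\theta$'s be as in Theorem A, and suppose that Assumption \ref{ass} holds with $\kappa_0=\theta_\cc$. For $1\leq i\leq5$ put
\[
\tau_{2i-1}=\theta_i,\qquad\tau_{2i}=\theta_{11-i}.
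\]
Then $\theta_i$ is the least and $\theta_{11-i}$ the largest of the $\tau_j$ with $\kappa_j>\nu_i$. Fix a large regular $\chi$.

\begin{lem}\label{lem_N}
There is $N\prec H_\chi$ of size $\kappa_0$, closed under countable sequences, that includes $\kappa_0$, contains $\p$ and all $\kappa_j$, and is such that $N\cap\kappa_j$ has a cofinal subset $C_j$ of order type $\tau_j$ for $1\leq j\leq10$.
\end{lem}

\begin{proof}
Expand $H_\chi$ by a well-order and by constants for $\p$ and the $\kappa_j$. For $Y\subseteq\lambda$, let $\cl(Y)$ be the least elementary submodel that includes $Y$ and is closed under countable sequences. Then $|\cl(Y)|\leq|Y|^{\aleph_0}$ for infinite $Y$, and $\cl(Y)$ is the union of the $\cl(Y_0)$ with $Y_0\subseteq Y$ countable.

For $j=10,9,\dots,1$ in turn, define $C_j=\{\delta^j_\alpha:\alpha<\tau_j\}$ by recursion on $\alpha$. The model
\[
M^j_\alpha=\cl\Bigl(\kappa_{j-1}\cup\bigcup_{k>j}C_k\cup\{\delta^j_\beta:\beta<\alpha\}\Bigr)
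\]
has size $\kappa_{j-1}$, so we can choose $\delta^j_\alpha<\kappa_j$ above all members of $M^j_\alpha\cap\kappa_j$. Let $N=\cl(\kappa_0\cup C_1\cup\dots\cup C_{10})$. Since $\kappa_0\cup\bigcup_{k<j}C_k\subseteq\kappa_{j-1}$ and $\tau_j$ has uncountable cofinality, $N\subseteq\bigcup_{\alpha<\tau_j}M^j_\alpha$. Hence $C_j$ is cofinal in $N\cap\kappa_j$.
\end{proof}

\begin{lem}\label{lem_cover}
Let $1\leq i\leq5$, and let $Z\in N$ have size at most $\lambda$. There is a family $\mathcal E\subseteq N$ of at most $\theta_{11-i}$ subsets of $Z$, each of size at most $\nu_i$, such that every subset of $Z\cap N$ of size less than $\theta_i$ is included in a member of $\mathcal E$.
\end{lem}

\begin{proof}
We use induction on $|Z|$. If $|Z|\leq\nu_i$, take $\mathcal E=\{Z\}$. Otherwise $|Z|=\kappa_j>\nu_i$ for some $j$, and so $\theta_i\leq\tau_j\leq\theta_{11-i}$. Take a bijection $e\colon\kappa_j\to Z$ in $N$. For $\delta\in C_j$, the set $e[\delta]$ is in $N$ and is smaller than $Z$. Every subset of $Z\cap N=e[N\cap\kappa_j]$ of size less than $\theta_i$ is included in one of these sets. Let $\mathcal E$ be the union of the families given by the induction hypothesis for the $e[\delta]$.
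\end{proof}

Put $\p_{\rm fin}=\p\cap N$. By elementarity, an antichain of $\p_{\rm fin}$ is an antichain of $\p$. It is therefore countable and belongs to $N$, and if it is maximal in $\p_{\rm fin}$ then it is maximal in $\p$. So $\p_{\rm fin}$ is a ccc complete subposet of $\p$, and its nice names for reals are exactly the nice $\p$-names for reals that lie in $N$. Borel statements about these names that $\p$ forces are also forced by $\p_{\rm fin}$.

\begin{lem}\label{lem_transfer}
Let $\R$ be one of our systems. If $\R=\mathbf{PR}_{\dot g}$, assume $\dot g\in N$.
\begin{enumerate}
\item If $\p$ satisfies $\Out(\R,\nu_i)$, then $\p_{\rm fin}$ forces $\bb(\R)\geq\theta_i$ and $\dd(\R)\leq\theta_{11-i}$.
\item If $\p$ satisfies $\In(\R,\nu_i,\lambda)$, then $\p_{\rm fin}$ forces $\bb(\R)\leq\theta_i$ and $\dd(\R)\geq\theta_{11-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem_cover} to the set $Z$ of $\p$-names for challenges. By elementarity, for each $E\in\mathcal E$ there is a name $\dot y_E\in N$ for a response that is forced to meet all members of $E$. In the $\p_{\rm fin}$-extension, consider a set of fewer than $\theta_i$ challenges. By the ccc, its members have names in a ground model subset of $Z\cap N$ of size less than $\theta_i$. So a single $y_E$ meets all of them. This gives $\bb(\R)\geq\theta_i$. It also shows that every challenge is met by some $y_E$, so $\dd(\R)\leq|\mathcal E|\leq\theta_{11-i}$.

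(2) Take a witness $\langle\dot x_\beta:\beta<\lambda\rangle$ in $N$, and let $j\in\{2i-1,2i\}$. Let $\dot y\in N$ be a name for a response. Since $\kappa_j>\nu_i$ is regular, there is $\delta<\kappa_j$ such that $\p$ forces $\dot x_\beta\not\sqsubset\dot y$ for all $\beta\in[\delta,\kappa_j)$. By elementarity we can take $\delta\in N$. So in the $\p_{\rm fin}$-extension, each response meets $x_\beta$ for only boundedly many $\beta\in C_j$. As $C_j$ has the regular order type $\tau_j$, it follows that $\bb(\R)\leq\tau_j\leq\dd(\R)$. The two values of $j$ give the two inequalities.
\end{proof}

\subsection{Proof of Theorem A}\label{sub_end}

First suppose that Assumption \ref{ass} holds with $\kappa_0=\theta_\cc$. By Theorem \ref{thm_left}, Lemma \ref{lem_transfer} and \eqref{eq_zfc}, the poset $\p_{\rm fin}$ forces all the displayed values. This covers every $g$ of the extension, since each has a name in $N$. Next, $|\p_{\rm fin}|\leq\theta_\cc=\theta_\cc^{\aleph_0}$, so $\cc\leq\theta_\cc$ is forced. Since $\theta_\cc\cup\{\p\}\subseteq N$ and $\p$ adds $\lambda$ distinct Cohen reals, $N$ contains names for $\theta_\cc$ many distinct reals. Hence $\p_{\rm fin}$ forces $\cc=\theta_\cc$.

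In general, let $W$ be the extension of $V$ by $(2^{\theta_\cc})^{+10}$ Cohen subsets of $\theta_\cc^+$, with conditions of size at most $\theta_\cc$. This forcing adds no sequences of ordinals of length $\theta_\cc$, and it is $(2^{\theta_\cc})^+$-cc. So in $W$ the hypotheses on the $\theta$'s still hold, and $2^{\theta_\cc^+}\geq\theta_\cc^{+10}$. Thus Assumption \ref{ass} holds in $W$ with $\kappa_0=\theta_\cc$.

Construct $\p_{\rm fin}$ in $W$ and replace it by an isomorphic copy on a subset of $\theta_\cc$. This copy belongs to $V$, and it has the same subsets in $V$ as in $W$. So it is ccc in $V$, and a filter $G$ is generic for it over $V$ if and only if it is generic over $W$. The two models also have the same nice names for subsets of $\theta_\cc$. Hence $V[G]$ and $W[G]$ have the same subsets of $\theta_\cc$, the same cardinals up to $\theta_\cc$, and the same reals. The reals are enumerated in $V[G]$ in length $\theta_\cc$, so the two extensions have the same sets of reals, with the same cardinalities. All our invariants therefore have the same values in $V[G]$ as in $W[G]$. \qed

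\section{A question}\label{sec_q}

The iterands of type $5$ are the only ones whose limits must cohere across different sequences. If guardrails prescribed entire sequences at these stages too, we would need $\nu_5$ guardrails, and closing under limits could make the iterands of type $4$ too large.

\begin{que}
Suppose that the iterands of both types $4$ and $5$ have limits only in the single-sequence sense of Lemma \ref{lem_pr}(1). Can one still keep their sizes at $\nu_4<\nu_5$ and obtain $\In(\mathbf D,\nu_3,\lambda)$?
\end{que}

\end{document}
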